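# A short proof of the all-order bounds and Ward identities for massless gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröb, Holland and Hollands constructed the correlation functions of arbitrary composite operators in massless Euclidean gauge theories to all orders, with explicit bounds and BRST Ward identities. We give a short, self-contained proof with sharper bounds. Their Ward identity needs a correction: where three or more points coincide, it contains higher brackets. We prove the corrected identity and show that the uncorrected one fails in pure Yang–Mills theory.

## 1. Introduction

**Known results.** The main results of [1] are:

- a representation of the correlators as tempered distributions (Theorem 1 and Corollary 2);
- a tree bound at distinct points (Theorem 3);
- the Ward identities (Theorem 4).

The proof controls amputated functions near exceptional momenta with a calculus of weighted trees, extending [2]. It needs separate inductions for each type of insertion, three separate anomaly arguments, and an appendix of thirteen lemmas.

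Efremov, Guida and Kopper [3] prove the Slavnov–Taylor identities for SU(2) with related bounds. Ward identities for local algebras are proved in [4, 5, 6]. Duch [7] removes the infrared cutoff in Minkowski space, and Costello [8] solves the master equation at finite scale. I know of no proof besides [1] that gives both the bounds and the identities without cutoffs.

**What is new.** The proof below rests on three simplifications.

1. Sources of operators are treated as ordinary legs. One standard power-counting induction then covers all insertions (§3).
2. We integrate over the source momenta *before* estimating. Exceptional momenta then play no role, and no trees are needed (§4). The pointwise bound follows from a similar induction (§5).
3. One uniqueness lemma identifies all anomalies at once, with no further estimates (§6).

The bounds also improve: the kernels in the distributional representation are bounded, and the pointwise bound decays at large distances.

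The flow equation and its inductive scheme come from [9, 10, 11], and the scale-dependent master equation from [8]. The operator basis comes from [12]. Nearest-neighbour bounds appear in [13]. These ideas are borrowed, but everything needed for the Theorem is proved here.

**Where the statement differs from [1].** Theorem 4 of [1] has only two-point contact terms, and its strict Jacobi identity is deduced from the Ward identity for three operators. That identity is false at the triple coincidence point (Proposition 4). The strict Jacobi identity, for brackets of the classical dimension, would force exact scale invariance (Proposition 5).

So I do not prove these two assertions as printed. I prove the printed Ward identity wherever no three points coincide, an exact identity with higher brackets everywhere, and the Jacobi identity up to homotopy. This is the $L_\infty$ structure found for local algebras in [6]. All other assertions of the results listed above are proved in full.

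## 2. Setting and theorem

We work on $\mathbb R^4$, with formal power series in $\hbar$ and renormalisation scale $\mu=1$. There are finitely many even or odd field components $\phi^a$, of dimensions $d_a\ge1$. A gauge theory also has antifields $\phi_a^\ddagger$, of opposite parity, ghost number $-1-\operatorname{gh}\phi^a$ and dimension $3-d_a\ge1$. We write $\Phi$ for fields and antifields together.

An *operator* $O$ is a polynomial in $\Phi$ and its derivatives, and $[O]$ is its dimension. Let $\mathcal L$ be the span of the functionals $O(f)=\int fO$ with $f$ Schwartz.

The action $S=S_0+S_{\rm int}$ is the integral of an even operator of dimension 4, with $S_0$ quadratic and $S_{\rm int}$ at least cubic. The antifield-free part of $S_0$ has a propagator $C^{ab}(p)$, smooth for $p\ne0$ and homogeneous of degree $d_a+d_b-4$. These are the theories of [1], whose boundary conditions set all couplings of positive dimension to zero.

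In a gauge theory, $S$ is $\mathrm E(4)$-invariant, has ghost number 0, and satisfies $(S,S)=0$, where
$$(X,Y)=\int\Big(\frac{\delta_RX}{\delta\phi^a}\frac{\delta_LY}{\delta\phi_a^\ddagger}-\frac{\delta_RX}{\delta\phi_a^\ddagger}\frac{\delta_LY}{\delta\phi^a}\Big).$$
The differential $\mathsf s=(S,\cdot)$ raises dimension and ghost number by one. We use the hypothesis $H^{1,4}_{\mathrm E(4)}(\mathsf s|\mathrm d)=0$ of [1] in the following form.

**(H)** Every $\mathsf s$-closed, $\mathrm E(4)$-invariant integrated operator of dimension 5 and ghost number 1 is $\mathsf s$ of an invariant integrated operator.

This holds in pure Yang–Mills theory with semisimple gauge group [14, 1].

Fix a radial Schwartz function $\chi$ with $\chi(0)=1$ such that $C(p)\,p\cdot\nabla\chi(p)$ is smooth. Any $\chi$ equal to 1 near 0 will do, as will $e^{-p^2}$ in Feynman gauge. The regularised propagator is
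$$C^{\Lambda,\Lambda_0}(p)=C(p)\big(\chi(p/\Lambda_0)-\chi(p/\Lambda)\big).$$
The renormalisation conditions are specified by an even integrated operator $I=S_{\rm int}+O(\hbar)$ of dimension 4.

**Theorem.** *For every $I$ there are local counterterms of order $\hbar$ such that all connected correlators converge in $\mathcal S'$, order by order, as $\Lambda\to0$ and $\Lambda_0\to\infty$. The limits are multilinear forms on $\mathcal L$. Let $O_1,\dots,O_n$ have dimensions $D_i\ge1$, with sum $D$. At each order in $\hbar$:*

**(a)** *There are bounded continuous functions $K_w$ with*
$$\langle O_1(x_1)\cdots O_n(x_n)\rangle_c=\sum_{|w|\le D+1}\partial^wK_w(x_1-x_n,\dots,x_{n-1}-x_n).$$

**(b)** *For $n\ge2$ the correlator is smooth at distinct points. Let $r_i=\min_{j\ne i}|x_i-x_j|$, and let $r$ and $\rho$ be the least and greatest distances between the points. Then, for some constants $c,N$,*
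$$|\langle O_1(x_1)\cdots O_n(x_n)\rangle_c|\le c\,\frac r\rho\,(1+|\log r|+|\log\rho|)^N\prod_i r_i^{-D_i}.$$

*In a gauge theory satisfying (H), $I$ can be chosen so that the following also hold.*

**(c)** *There are odd, graded symmetric, local multilinear maps $\ell_k:\mathcal L^k\to\mathcal L[[\hbar]]$ with*
$$\mathsf q:=\ell_1=\mathsf s+O(\hbar),\qquad (F,F')_\hbar:=(-1)^{|F|}\ell_2(F,F')=(F,F')+O(\hbar),$$
*and $\ell_k=O(\hbar)$ for $k\ge3$, such that for all even $F_1,\dots,F_n\in\mathcal L$,*
$$\sum_E(-\hbar)^{|E|-1}\Big\langle\ell_{|E|}(F_E)\prod_{j\notin E}F_j\Big\rangle_c=0,\tag{1}$$
$$\sum_E\ell_{n-|E|+1}\big(\ell_{|E|}(F_E),F_{E^c}\big)=0.\tag{2}$$
*The sums run over nonempty $E\subset\{1,\dots,n\}$, and $F_E=(F_i)_{i\in E}$.*

**(d)** *If the cohomology of $\mathsf s$ vanishes in dimension $[O]+1$ and ghost number $\operatorname{gh}O+1$, the operators can be renormalised so that $\mathsf qO=\mathsf sO$.*

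*Local* means that $\ell_k(O_1(f_1),\dots,O_k(f_k))$ is, at each order, a finite sum of terms $O(\partial^{w_1}f_1\cdots\partial^{w_k}f_k)$. As in [1], odd entries are handled by multiplying them by odd constants.

**Recovering the statements of [1].** Part (a) gives Theorem 1, where the index $w$ on the kernel is suppressed. Integration by parts gives Corollary 2.

Since $D_i\ge1$, the bound in (b) is at most $c_\epsilon\prod_i\min(1,r_i)^{-D_i-\epsilon}$. A minimal spanning tree joins each point to a nearest neighbour, so this product is one of the tree weights in Theorem 3. Other renormalisation conditions for an operator add operators of equal or lower dimension to it. By linearity, this preserves the bounds of [1].

The terms of (1) with $|E|\le2$ form the Ward identity of Theorem 4:
$$\sum_k\langle F_1\cdots\mathsf qF_k\cdots F_n\rangle_c=\hbar\sum_{k<l}\Big\langle(F_k,F_l)_\hbar\prod_{j\ne k,l}F_j\Big\rangle_c.\tag{3}$$
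The other terms are supported where at least three points coincide. The graded symmetry of $\ell_2$ is the required symmetry of the bracket. For $n=1,2$, equation (2) reads
$$\mathsf q^2=0,\qquad \mathsf q(F,F')_\hbar=(\mathsf qF,F')_\hbar-(-1)^{|F|}(F,\mathsf qF')_\hbar.\tag{4}$$
For $n=3$ it is the Jacobi identity up to the homotopy $\ell_3$. In particular, the Jacobi identity holds exactly on $\mathsf q$-cohomology.

## 3. The flow

### Sources and kernels

An operator of degree $m\ge1$ in $\Phi$ is a graded symmetric polynomial in momenta $p_1,\dots,p_m$. Differentiation multiplies it by $iP$, where $P=\sum p_j$. It has a unique expansion in powers of $P$ whose coefficients are polynomials in the $p_j-P/m$.

Choose a homogeneous basis $O_\alpha$ of these coefficients, and add $O_0=1$. Every element of $\mathcal L$ is then
$$F=\sum_\alpha\int J^\alpha O_\alpha .$$
The $J^\alpha$ are unique, except that $J^0$ enters only through $\int J^0$. We regard $J^\alpha$ as an external field of dimension $4-[O_\alpha]$, with the parity of $O_\alpha$ and the opposite ghost number.

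A *functional* now means a translation-invariant formal series in $\hbar,\Phi,J$, with the term that has no legs omitted. A *kernel* is its coefficient for a given power of $\hbar$ and a given list of legs. It is a smooth function on the hyperplane $\sum p_j=0$. Its *degree* is
$$\omega=4-(\text{sum of the dimensions of its legs}).$$
We order kernels lexicographically by number of source legs, power of $\hbar$, and number of $\Phi$-legs. The *tree part* of a functional is its coefficient of $\hbar^0$.

Write $A\lesssim A'$ for
$$|A|\le c\,A'\,(1+|p|/\Lambda+|\log\Lambda|)^N,$$
with $c,N$ independent of $p$, $\Lambda>0$ and $\Lambda_0\in[1,\infty]$. A family $X_\Lambda$ of functionals has **class $\delta$** if every kernel satisfies
$$\partial_p^wX_\Lambda(p)\lesssim\Lambda^{\omega+\delta-|w|}\quad\text{for all }w.\tag{5}$$

Let $T_j$ extract the Taylor term of degree $j$ at $p=0$; it is zero unless $j\in\mathbb N_0$. Define $T_{<j}$ and $T_{\le j}$ accordingly. For $X$ of class $\delta$ put
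$$\operatorname{Loc}X=T_{\omega+\delta}X_{\Lambda=1}.$$
This is an integrated local expression in $\Phi,J$ of dimension $4+\delta$. Call $X$ **sharp** if $T_{<\omega+\delta}X_\Lambda=0$.

### The equation

A dot denotes $\Lambda\partial_\Lambda$. Put $c_\Lambda(p)=C(p)\,\Lambda\partial_\Lambda\chi(p/\Lambda)$ for $\Lambda\le\Lambda_0$, and $c_\Lambda=0$ for $\Lambda>\Lambda_0$. Let $H=\frac12\langle\delta_\phi,c_\Lambda\delta_\phi\rangle$ be the Wick contraction with $c_\Lambda$, and let
$$B(X,Y)=H(XY)-(HX)Y-X\,HY.$$

For a bare interaction $V_{\Lambda_0}$, define $e^{-V_\Lambda/\hbar}$ as the Gaussian convolution of $e^{-V_{\Lambda_0}/\hbar}$ with covariance $\hbar C^{\Lambda,\Lambda_0}$. Equivalently, $(\Lambda\partial_\Lambda+\hbar H)e^{-V/\hbar}=0$, that is,
$$\dot V=g,\qquad g:=-\hbar HV+\tfrac12B(V,V).\tag{6}$$
The regularised connected $n$-point correlators are $(-\hbar)^{n-1}\delta^nV_\Lambda/\delta J^n$ at $\Phi=J=0$.

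Exponentials serve only as bookkeeping. After division by $e^{-V/\hbar}$, each identity below involves, kernel by kernel, finitely many absolutely convergent connected contractions.

The source-free tree part of $V$ has at least three legs. Hence each kernel of $g$ involves only finitely many kernels of $V$, all of them earlier in our order.

**Lemma 1.** *If $X,Y$ have classes $\delta,\delta'$, then $HX$ has class $\delta$ and $B(X,Y)$ has class $\delta+\delta'$. If $X$ and $Y$ are sharp, then $T_{\le\omega+\delta+\delta'}B(X,Y)=0$.*

*Proof.* For $\Lambda\le\Lambda_0$ we have $c^{ab}_\Lambda(\xi)=\Lambda^{d_a+d_b-4}c_1^{ab}(\xi/\Lambda)$, with $c_1$ Schwartz. Up to signs and constants, the kernels in question are finite sums of terms
$$\int c_\Lambda^{ab}(\xi)X_{ab}(\xi,-\xi,p)\,d\xi,\qquad X_a(p',\xi)\,c_\Lambda^{ab}(\xi)\,Y_b(p'',-\xi)\Big|_{\xi=-\sum p'}.$$
In the first, $X_{ab}$ has degree $\omega-d_a-d_b$, and the integral supplies $\Lambda^{d_a+d_b}$. In the second, the degrees of $X_a$ and $Y_b$ add up to $\omega+4-d_a-d_b$. This gives (5). The last claim holds because $c_1(\xi)=-C(\xi)\,\xi\cdot\nabla\chi(\xi)$ has only Taylor terms of degree greater than $d_a+d_b-4$. ∎

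**Proposition 2.** *Equation (6) has a solution $V$ of class 0 with $\operatorname{Loc}V=I+F$ and sharp tree part. For finite $\Lambda_0$, the bare interaction $V_{\Lambda_0}$ is local and equals $S_{\rm int}+F+O(\hbar)$. As $\Lambda_0\to\infty$, all kernels and their momentum derivatives converge pointwise to those for $\Lambda_0=\infty$.*

*Proof.* Define the kernels recursively by
$$V_\Lambda=I+F+\int_0^\Lambda T_{<\omega}g_\lambda\frac{d\lambda}\lambda+\int_1^\Lambda T_\omega g_\lambda\frac{d\lambda}\lambda-\int_\Lambda^\infty(1-T_{\le\omega})g_\lambda\frac{d\lambda}\lambda.\tag{7}$$
By induction and Lemma 1, the kernel of $g$ obeys (5) with $\delta=0$. The coefficients of $T_jg_\lambda$ are therefore $O(\lambda^{\omega-j})$ up to logarithms. So the first two integrals converge and obey (5).

For the third, let $m$ be the least integer with $m>\omega$ and $m\ge|w|$. Taylor's theorem gives
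$$|\partial^w(1-T_{\le\omega})g_\lambda(p)|\le c\,|p|^{m-|w|}\lambda^{\omega-m}(1+|p|/\lambda+|\log\lambda|)^N.$$
The integral is thus $\lesssim|p|^{m-|w|}\Lambda^{\omega-m}\lesssim\Lambda^{\omega-|w|}$. All bounds are uniform in $\Lambda_0$, so convergence follows by induction and dominated convergence.

At $\Lambda=\Lambda_0$ the third integral vanishes, so the kernel is a polynomial of degree at most $\omega$. At tree level, induction and Lemma 1 give $T_{\le\omega}g=0$, so the first two integrals vanish. This proves the remaining claims. ∎

**Lemma 3 (uniqueness).** *Let $\Lambda_0=\infty$, and let $U$ have class 0 and the same tree part as $V$. Let $X$ have class $\delta$ and satisfy*
$$\dot X=-\hbar HX+B(U,X).\tag{8}$$
*If $\operatorname{Loc}X=O(\hbar^\nu)$, then $X=O(\hbar^\nu)$ and its coefficient of $\hbar^\nu$ is sharp. In particular, $\operatorname{Loc}X=0$ implies $X=0$. The same holds with $J=0$ throughout.*

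*Proof.* Suppose there is a first nonzero kernel of order less than $\nu$. By (8) it is independent of $\Lambda$. Letting $\Lambda\to\infty$ in (5) shows that its derivatives of order above $\omega+\delta$ vanish. Letting $\Lambda\to0$ at $p=0$ shows that its Taylor terms of degree below $\omega+\delta$ vanish. It therefore equals its part in $\operatorname{Loc}X$, which is zero, a contradiction.

The coefficient of $\hbar^\nu$ now obeys $\dot X^{(\nu)}=B(V^{(0)},X^{(\nu)})$. By induction over kernels and Lemma 1, $T_{<\omega+\delta}X^{(\nu)}$ is independent of $\Lambda$. Letting $\Lambda\to0$ shows that it is zero. ∎

## 4. The infrared limit and proof of (a)

For nonempty $E\subset\{1,\dots,n\}$ put $D_E=\sum_{i\in E}D_i$. Let $V^E(p,k)$ be a kernel with a source leg of momentum $k_i$ for each $O_i$, $i\in E$. Its $\Phi$-legs have momenta $p$ and total dimension $d$, so $d=0$ or $d\ge1$. A derivative on an operator just multiplies the kernel by a component of $k_i$, up to a constant. Thus (5) and (6) hold for arbitrary $O_i$, with source dimensions $4-D_i$.

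For $M\ge1$ define
$$\|V^E\|(p)=\int_{|k_i|\le M}|V^E(p,k)|\;\delta\Big(\sum p+\sum k\Big)\,dk.$$
In this section $\lesssim$ also allows powers of $1+\log M$, and $|p|$ refers only to the $\Phi$-legs. At $\Lambda=M$, Proposition 2 gives
$$\|V_M^E\|\lesssim M^{4(|E|-1)}M^{4-d-4|E|+D_E}=M^{D_E-d}.\tag{9}$$
We claim that for $0<\Lambda\le M$,
$$\|\dot V_\Lambda^E\|\lesssim M^{D_E-1}\Lambda^{1-d}\quad(d\ge0),\qquad\|V_\Lambda^E\|\lesssim M^{D_E-1}\Lambda^{1-d}\quad(d\ge1).\tag{10}$$

Use induction over kernels. Every kernel on the right of (6) has a $\Phi$-leg, so the second bound applies to those that carry sources. There are three kinds of terms.

- The loop term is $\lesssim\Lambda^{d_a+d_b}\cdot M^{D_E-1}\Lambda^{1-d-d_a-d_b}$.
- If one factor of $B(V,V)$ has no sources, its momenta depend only on $p$. With $d=d'+d''$, the term is
$$\lesssim\Lambda^{4-d'-d_a}\cdot\Lambda^{d_a+d_b-4}\cdot M^{D_E-1}\Lambda^{1-d''-d_b}.$$
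- If the sources split as $E=E'\sqcup E''$, take the line momentum as an integration variable. The norm is at most
$$\int\|V^{E'}\|(p',\xi)\,|c_\Lambda(\xi)|\,\|V^{E''}\|(p'',-\xi)\,d\xi\lesssim M^{D_E-2}\Lambda^{2-d}.$$

Since $\Lambda\le M$, each term obeys the first bound in (10). For $d\ge1$ the function $\lambda^{1-d}$ is nonincreasing. Integrating from $\Lambda$ to $M$ and using (9) gives the second bound, at the cost of one logarithm. This proves (10).

Now take $d=0$ and $E=\{1,\dots,n\}$. The first bound in (10) is integrable against $d\Lambda/\Lambda$ at zero. Hence $V^E_\Lambda$ converges in $L^1_{\rm loc}$ as $\Lambda\to0$, uniformly in $\Lambda_0$. Moreover,
$$\|V^E_\Lambda\|\le c\,M^D(1+\log M)^N\qquad(\Lambda\le1\le M).$$

Put $m=\lfloor D\rfloor+1$ and use $k=(k_1,\dots,k_{n-1})$ as coordinates. By Proposition 2 and a sum over dyadic $M$, the kernel converges in $L^1((1+|k|)^{-m}dk)$ as both cutoffs are removed. This implies convergence in $\mathcal S'$. If $v$ is the Fourier transform of the limiting correlator, the functions
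$$\widehat K_w(k)=\overline{(ik)^w}\,v(k)\Big/\sum_{|w'|\le m}|k^{w'}|^2,\qquad|w|\le m,$$
are integrable, and $\sum_w(ik)^w\widehat K_w=v$. This proves (a). ∎

## 5. Proof of (b)

Let $\Lambda_0$ be finite. For $j\in E$ define, as a distribution in the $x_i$,
$$u^{E,j}(p)=\int V^E(p,k)\,e^{-i\sum_{i\in E}k_i\cdot(x_i-x_j)}\,\delta\Big(\sum p+\sum k\Big)\,dk.$$
Restrict to distinct points. For $|E|\ge2$ we then have $u^{E,j}_{\Lambda_0}=0$, because $V_{\Lambda_0}$ is local. The flow equation represents $u^{E,j}$, inductively, by a continuous function.

Put
$$a_E=\prod_{i\in E}r_i^{-D_i},\qquad\rho_E=\operatorname{diam}\{x_i:i\in E\},\qquad\theta_E=\min\big(1,\Lambda\min_{i\in E}r_i\big).$$
In this section $\lesssim$ also allows powers of $1+|\log r|+|\log\rho|$. We claim that for $|E|\ge2$, $d\ge1$ and all $w,m$,
$$\partial_p^wu^{E,j}\lesssim a_E\,\theta_E\,\Lambda^{-d-|w|}(1+\Lambda\rho_E)^{-m},\tag{11}$$
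and that $\dot u^{E,j}$ obeys the same bound for all $d\ge0$.

For a single index $i\in E$, Proposition 2 together with $D_i\ge1$ and $r_i\le\rho_E$ gives
$$\partial_p^wu^{\{i\},i}\lesssim\Lambda^{D_i-d-|w|}\le a_{\{i\}}\theta_{\{i\}}\Lambda^{-d-|w|}(1+\Lambda\rho_E)^{D_i}.\tag{12}$$

Again use induction over kernels. The loop term and the terms with a source-free factor obey (11), by the power counting of Lemma 1. The remaining terms, with $j\in E'$ and any $j'\in E''$, are
$$\int e^{i(x_j-x_{j'})\cdot(\xi-\sum p'')}\,u^{E',j}(p',\xi)\,c_\Lambda(\xi)\,u^{E'',j'}(p'',-\xi)\,d\xi .$$
Apply (11) or (12) to each factor, noting that $\theta_{E'}\theta_{E''}\le\theta_E$. A $p$-derivative of the phase costs at most $\Lambda^{-1}(1+\Lambda\rho_E)$. Integration by parts in $\xi$ gains any power of $(1+\Lambda|x_j-x_{j'}|)^{-1}$. Since
$$\rho_E\le\rho_{E'}+\rho_{E''}+|x_j-x_{j'}|,$$
we gain any power of $(1+\Lambda\rho_E)^{-1}$. This absorbs the fixed losses and proves the bound on $\dot u^{E,j}$.

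For $d\ge1$, the factor $\theta_E\Lambda^{-d}$ is nonincreasing in $\Lambda$. Integrating from $\Lambda$ to $\Lambda_0$ then gives (11), because one spare factor $(1+\lambda\rho_E)^{-1}$ makes the integral $\lesssim1$.

Finally take $d=0$ and $E=\{1,\dots,n\}$. Uniformly in both cutoffs, the correlator is bounded by
$$c\,a_E\int_0^\infty\frac{\lambda r}{(1+\lambda\rho)^2}\,(1+|\log\lambda|+|\log r|+|\log\rho|)^N\frac{d\lambda}\lambda .$$
This is the bound in (b), and it passes to the distributional limit. Applied to derivatives of the $O_i$, it also shows that the limit is smooth. ∎

## 6. Proof of (c) and (d)

Set $\Lambda_0=\infty$ and $\mathsf s_0=(S_0,\cdot)$. Let $(\cdot,\cdot)_\Lambda$ be the antibracket with the multiplier $\chi(p/\Lambda)$ inserted between the two derivatives. Let $\Delta$ be the corresponding odd Laplacian, so that for even $X$,
$$\Delta(XY)=(\Delta X)Y+X\Delta Y+(X,Y)_\Lambda .$$

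These operations contract two legs of total dimension 3. As in Lemma 1, they raise the total class by one. So does $\mathsf s_0$, which also commutes with $\operatorname{Loc}$. Since $\chi(0)=1$,
$$\operatorname{Loc}(X,Y)_\Lambda=(\operatorname{Loc}X,\operatorname{Loc}Y)\quad\text{for sharp }X,Y.\tag{13}$$

With graded commutators,
$$\mathsf s_0^2=\Delta^2=[H,\Delta]=[\mathsf s_0,\Delta]=0,\qquad[H,\mathsf s_0]=\dot\Delta.\tag{14}$$
The first relation follows from $(S_0,S_0)=0$, the quadratic part of $(S,S)=0$. The next two hold because $H$ and $\Delta$ have constant coefficients. The fourth holds because the linear transformation $\mathsf s_0$ preserves the antibracket and commutes with Fourier multipliers.

For the last relation, let $S_{00}$ be the antifield-free part of $S_0$. Only two terms of $\mathsf s_0$ have $\phi$-dependent coefficients. One transforms the fields linearly among themselves. By $(S_0,S_0)=0$ it preserves $S_{00}$, hence $C$ and $c_\Lambda$, so it commutes with $H$. The other is $\int(\delta_RS_{00}/\delta\phi^a)\,\delta_L/\delta\phi_a^\ddagger$. In its commutator with $H$, the propagator cancels the Hessian of $S_{00}$ and leaves $\dot\Delta$.

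By (14), the operator $\mathsf s_\Lambda=\mathsf s_0-\hbar\Delta$ squares to zero and commutes with $\Lambda\partial_\Lambda+\hbar H$. Consequently
$$W:=-\hbar\,e^{V/\hbar}\,\mathsf s_\Lambda e^{-V/\hbar}=\mathsf s_0V+\tfrac12(V,V)_\Lambda-\hbar\Delta V$$
is a class 1 solution of (8) with $U=V$, and
$$\mathsf s_0W+(V,W)_\Lambda-\hbar\Delta W=0.\tag{15}$$
The tree part of $V$ is sharp, so (13) and $(S,S)=0$ give
$$\operatorname{Loc}W=\mathsf sF+\tfrac12(F,F)+O(\hbar).\tag{16}$$

**Step 1: choice of $I$.** Set $J=0$, and let $I$ be $\mathrm E(4)$-invariant with ghost number 0. Formula (7) preserves these symmetries. Suppose that
$$\operatorname{Loc}W=\hbar^\nu\mathcal A+O(\hbar^{\nu+1}).$$
By (16) we may start with $\nu=1$. Lemma 3 shows that $W=O(\hbar^\nu)$, with sharp leading coefficient. Applying $\operatorname{Loc}$ to (15) at order $\hbar^\nu$ gives $\mathsf s\mathcal A=0$. By (H), $\mathcal A=\mathsf s\mathcal B$, where $\mathcal B$ can be taken invariant, even, of dimension 4 and of ghost number 0.

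Replace $I$ by $I-\hbar^\nu\mathcal B$, and let $V'$ be the new solution. Then $V'-V$ solves (8) with $U=(V+V')/2$. By Lemma 3 it is $O(\hbar^\nu)$, with a sharp leading coefficient whose $\operatorname{Loc}$ is $-\mathcal B$. By (13), $\operatorname{Loc}W$ changes by $-\hbar^\nu\mathsf s\mathcal B+O(\hbar^{\nu+1})$, which removes $\mathcal A$. Iterating, we obtain $\operatorname{Loc}W=0$ at $J=0$.

**Step 2: the brackets.** Restore the sources and define the $\ell_k$ by
$$\operatorname{Loc}W=\sum_{k\ge1}\frac1{k!}\,\ell_k(F,\dots,F).\tag{17}$$
They are local, odd and graded symmetric, and (16) gives their classical limits. After integration by parts, $\ell_1(O(f))=(\mathsf qO)(f)$ for a map $\mathsf q$ on operators that raises dimension and ghost number by one.

Integrate by parts to write (17) as $\sum_\alpha\int Q^\alpha O_\alpha$. Here $Q^\alpha$ is a series of differential monomials in $J$, of dimension $[J^\alpha]+1$. By dimension, a given list of sources occurs in only finitely many $Q^\alpha$. Let $\mathsf Q$ be the odd derivation with $\mathsf QJ^\alpha=Q^\alpha$ and $\mathsf Q\Phi=0$. On series in $F$, it is the derivative in the direction (17).

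On kernels, $\mathsf Q$ replaces one source leg by one or more source legs with the same total momentum, and multiplies by a homogeneous polynomial. It therefore raises the class by one and commutes with $\operatorname{Loc}$. It also commutes with $H$ and $\Lambda\partial_\Lambda$. Thus $\mathsf QV$ is a class 1 solution of (8) with $U=V$, and
$$\operatorname{Loc}\mathsf QV=\mathsf QF=\operatorname{Loc}W.$$
Lemma 3 now gives the key identity
$$W=\mathsf QV.\tag{18}$$

Equivalently, $(\mathsf s_\Lambda-\mathsf Q)e^{-V/\hbar}=0$. Apply $\mathsf s_\Lambda-\mathsf Q$ again. Since $\mathsf Q$ anticommutes with $\mathsf s_\Lambda$, we get $\mathsf Q^2V=0$. Taking $\operatorname{Loc}$ gives $\mathsf Q^2F=0$. With $F=\sum t_iF_i$, the coefficient of $t_1\cdots t_n$ is (2).

**Step 3: the Ward identity.** Put $\Phi=0$ in (18). Then $\mathsf s_0V$ vanishes, because $\mathsf s_0$ is a linear vector field. The other terms of $W$ are of the three kinds estimated in §4, with one more power of $\Lambda$. Hence
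$$\|W_\Lambda^E\|\lesssim M^{D_E-1}\Lambda^2\longrightarrow0\qquad(\Lambda\to0).$$

By §4, the kernels of $V_\Lambda|_{\Phi=0}$ converge in $L^1_{\rm loc}$ to those of
$$G=\sum_{n\ge1}\frac{(-\hbar)^{1-n}}{n!}\langle F^n\rangle_c .$$
The description of $\mathsf Q$ on kernels shows that it is continuous for this convergence. So $\mathsf QG=0$. Its coefficient of $t_1\cdots t_n$, multiplied by $(-\hbar)^{n-1}$, is (1). This proves (c).

**Step 4: proof of (d).** Let $\mathcal P$ be the space of operators with the dimension and ghost number in question. Take $O\in\mathcal P$ with $\mathsf sO=0$. Suppose that $O'=O+O(\hbar)$ satisfies $\mathsf qO'=\hbar^\nu Y+O(\hbar^{\nu+1})$ with $\nu\ge1$. Then $\mathsf q^2=0$ gives $\mathsf sY=0$, so $Y=\mathsf sY'$ by hypothesis. Replacing $O'$ by $O'-\hbar^\nu Y'$ raises $\nu$. This yields a linear map $Z=1+O(\hbar)$ on $\mathcal P\cap\ker\mathsf s$ with $\mathsf qZ=0$.

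For $O$ in a complement of this kernel in $\mathcal P$, put $ZO=O$ and $Z\mathsf sO=\mathsf qO$. Extend $Z$ by the identity on a graded complement of its domain so far. Then $Z=1+O(\hbar)$, and $Z^{-1}\mathsf qZ=\mathsf s$ on $\mathcal P$.

Inserting $ZO$ in place of $O$ is a finite renormalisation of the operators. It only relabels them, so (c) persists with all operations, including differentiation, conjugated by $Z$. This completes the proof of the Theorem. ∎

## 7. Why the higher brackets are needed

This section is not used in the proof above.

The construction in [1] has no counterterms for two or more insertions. Such counterterms are needed even for a free scalar. Without them, $\langle\phi^2(x)\phi^2(0)\rangle_c=2\hbar^2C^{\Lambda,\Lambda_0}(x)^2$ is nonnegative and tends pointwise to a multiple of $|x|^{-4}$. By Fatou's lemma it has no limit in $\mathcal S'$. The missing counterterms produce the familiar scale anomaly of two-point functions [15], and this contradicts (3).

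Give each field and antifield the weight $\kappa=\text{dimension}-\text{ghost number}$. Let $\mathsf d\Phi=(x\cdot\partial+\kappa)\Phi$ be the dilatation. The weights of a field and its antifield add up to 4, so
$$\mathsf d=(X,\cdot),\qquad X=\sum_a\pm\int\phi_a^\ddagger\,\mathsf d\phi^a.$$
Since $S$ is dilatation invariant, $\mathsf sX=0$.

Fix $\eta\in C_c^\infty$ equal to 1 near 0. Let $X_R$ be $X$ with its integrand multiplied by $\eta(x/R)$. Then $\mathsf sX_R$ is the dilate of $\mathsf sX_1$, and it is supported at distance of order $R$ from the origin.

**Proposition 4.** *Renormalise pure Yang–Mills theory with any translation-invariant local counterterms of order $\hbar$, contact terms included, such that the correlators are distributions and define multilinear forms on $\mathcal L$. Then (3) fails for $n=3$, for every $\mathsf q=\mathsf s+O(\hbar)$ and every $(\cdot,\cdot)_\hbar=(\cdot,\cdot)+O(\hbar)$.*

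Being defined on $\mathcal L$ just means that derivatives can be moved onto test functions. The symmetry of the antibracket already presupposes this.

*Proof.* Put $G_n=(-\hbar)^{1-n}\langle\cdots\rangle_c$, whose expansion in $\hbar$ is the loop expansion. Let $O$ be the trace of the squared field strength. Apply (3) to $X_R,O(f),O(h)$, with $f,h\in C_c^\infty$ and $R$ large.

None of these entries has a linear term, and neither has $\mathsf sX_R$. A tree graph with more than one vertex has at least two leaves. So for $n\ge2$, $G_n$ has no tree part if at most one entry has a linear term. The corrections to $\mathsf q$ and to the bracket therefore do not contribute at order $\hbar$.

Classically, $\mathsf sO=0$, $(O(f),O(h))=0$ and $(X_R,O(f))=-O(x\cdot\partial f)$. The order $\hbar$ of the identity is thus
$$G_2^{(1)}\big(O(x\cdot\partial f),O(h)\big)+G_2^{(1)}\big(O(f),O(x\cdot\partial h)\big)=\pm G_3^{(1)}\big(\mathsf sX_R,O(f),O(h)\big).$$

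Count leaves again. The only possible counterterm graph on the right is a single vertex carrying all three sources, and it vanishes because of the supports. A one-loop graph without leaves is a cycle, so only the free triangle remains.

Contracting $\mathsf sX_R$ with two gauge fields at $y$ and $z$ gives $R^{-2}\psi(y/R,z/R)$, with $\psi$ smooth near the origin. The triangle is a fixed compactly supported distribution applied to this function. It therefore tends to zero as $R\to\infty$.

Hence $u(x)=G_2^{(1)}(O(x),O(0))$ satisfies $(x\cdot\partial+8)u=0$ on all of $\mathbb R^4$. For $x\ne0$, $u$ is a nonzero multiple of the sum of squares of the free field-strength two-point functions. So $u=b|x|^{-8}$ there, with $b\ne0$. Testing the equation against $|x|^4\eta$ gives
$$0=\big\langle u,(4-x\cdot\partial)(|x|^4\eta)\big\rangle=-b\int|x|^{-4}\,x\cdot\partial\eta\,dx=2\pi^2b,$$
a contradiction. ∎

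One might still hope to keep the strict Jacobi identity by requiring (3) only away from triple coincidences.

**Proposition 5.** *Take the correlators of the Theorem. Let $\mathsf q=\mathsf s+O(\hbar)$ and $(\cdot,\cdot)_\hbar=(\cdot,\cdot)+O(\hbar)$ be local, with the dimension, ghost number and symmetry of their classical limits. Assume (4), the strict Jacobi identity, and (3) wherever no three points coincide. Then the connected correlators of two or more $\mathsf q$-closed operators at distinct points are exactly dilatation invariant.*

*Proof.* By locality, constants are central, and the operations extend to integrals with polynomial coefficients such as $X$. By homogeneity, $\mathsf d$ commutes with $\mathsf q$ and is a derivation of $(\cdot,\cdot)_\hbar$.

We construct a dilatation-invariant $X'=X+O(\hbar)$ of ghost number $-1$ with $(X',\cdot)_\hbar=\mathsf d$. Suppose that $(X',\cdot)_\hbar=\mathsf d+\hbar^\nu\gamma+O(\hbar^{\nu+1})$. By the Jacobi identity, $\gamma$ is a derivation of the classical antibracket. It produces no constant terms, because it has polynomial coefficients, commutes with $\mathsf d$ and preserves ghost number, while nonconstant operators of ghost number 0 have positive weight.

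Applying $\gamma$ to the constants $(\Phi(f),\Phi(h))$ shows that the vector field $\Phi\mapsto\gamma\Phi$ is symplectic. By the Poincaré homotopy formula it equals $(Y,\cdot)$ for a dilatation-invariant $Y$. The derivation $\gamma-(Y,\cdot)$ kills linear functionals, so it commutes with functional derivatives. It then vanishes, by induction on the degree in $\Phi$. Replacing $X'$ by $X'-\hbar^\nu Y$ raises $\nu$, which completes the construction.

Now (4) gives $(\mathsf qX',\cdot)_\hbar=0$, so $\mathsf qX'$ is constant. Up to a constant, $\mathsf qX'_R$ is therefore a sum of terms
$$\int R^{[O]-4}\,h(x/R)\,O(x)\,dx,\qquad h\in C_c^\infty(\mathbb R^4\setminus0).$$
Apply (3) to $X'_R$ and to $\mathsf q$-closed operators smeared with disjoint compact supports. By (b), the left side is $O(R^{-1}\log^NR)$. For large $R$, the right side is $\pm\hbar$ times the dilatation of their correlator, which must therefore vanish. ∎

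Exact scale invariance is incompatible with the running of the Yang–Mills coupling. For example, the two-point function of the squared field strength contains a logarithm at next-to-leading order [16].
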